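\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\def\ep{\varepsilon}
\def\supp{\mathop{\rm supp}}
\def\tmu{\widetilde\mu}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\centerline{\bf SHARP SPECTRAL ASYMPTOTICS AND EXACT SMALL DEVIATIONS}
\centerline{\bf FOR DEGENERATE SELF-SIMILAR MEASURES}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $X$ be a centered Gaussian process on $[0,1]$ with covariance $G_X$, let $\mu$ be a finite measure, and let $\|\cdot\|_\mu$ be the norm of $L_2(\mu)$. The small ball problem asks how fast ${\bf P}\{\|X\|_\mu\le\ep\}$ vanishes as $\ep\to0$. The Karhunen--Lo\`eve expansion gives $\|X\|_\mu^2\overset d=\sum_j\lambda_j\xi_j^2$, where the $\xi_j$ are independent standard normal variables and $\lambda_1\ge\lambda_2\ge\dots$ are the positive eigenvalues of the equation
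\begin{equation}\label{int}
\lambda y(t)=\int_0^1G_X(s,t)y(s)\,\mu(ds).
\end{equation}
An implicit answer in terms of the $\lambda_j$ is due to Sytaya \cite{S}. The \textbf{logarithmic} asymptotics of the probability can usually be read from the main term of the counting function ${\cal N}(\lambda)=\#\{j:\lambda_j>\lambda\}$. For the \textbf{exact} asymptotics one needs the $\lambda_j$ up to factors whose product converges, see \cite{Li}, \cite{GHLT}.

Suppose that $G_X$ is the Green function of a differential operator of order $2\ell$. For the Lebesgue measure the exact asymptotics was found in \cite{NN}. For self-similar measures of Cantor type the eigenvalues have power decay, and the logarithmic asymptotics is known, see \cite{SV}, \cite{N}.

A \textbf{degenerate self-similar} measure consists of generations of $n-1$ atoms. Each generation is a copy of the previous one, with distances multiplied by $a<1$ and masses by $d<1$. For such measures Nazarov and Sheipak \cite[Theorem 3.1]{NS} proved that
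\begin{equation}\label{old}
{\cal N}(\lambda)\sim(n-1)\,\frac{\ln(1/\lambda)}{\ln q},\qquad q=\frac1{d\,a^{2\ell-1}},
\end{equation}
for arbitrary boundary conditions and summable lower order coefficients, and deduced the logarithmic small ball asymptotics. For the operator $(-1)^\ell y^{(2\ell)}$ with the Dirichlet conditions, Vladimirov and Sheipak showed that the spectrum splits into $n-1$ asymptotically geometric series; see \cite{VS1} for $\ell=1$ and \cite{VS2} for $\ell>1$. The proof in \cite{VS1} also gives a geometric rate of convergence, while \cite{VS2} gives neither a rate nor a formula for the coefficients. Both \cite{NS} and the survey \cite{NP} point out that the available results do not yield the exact small ball asymptotics.

We prove that for every operator considered in \cite{NS}
$$
\lambda_{j+(n-1)k}=\tau_j\,q^{-k}\big(1+O(a^k)\big),\qquad k\to\infty,
$$
and that this remainder is the best possible in that class. We identify the $\tau_j$ as the eigenvalues of a scale invariant problem and calculate the product $\tau_1\cdots\tau_{n-1}$. This gives the exact small ball asymptotics, which always contains a non-constant periodic factor. The same small ball formula is proved for fractional Brownian motion and its iterated integrals. Sign-changing weights, which are allowed in \cite{VS1}, \cite{VS2}, are not considered here.

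Section 2 describes the measures and a block Toeplitz matrix attached to them. The spectral theorem is proved in Section 3. Section 4 deals with small deviations and contains examples. Two auxiliary lemmas, on matrices and on splines, are placed in the Appendix (Section 5).

Functions are real-valued, and $W_2^\ell$ is the Sobolev space. We abbreviate ``reproducing kernel Hilbert space'' to RKHS. For a matrix $K$ we put $K_M=(K_{ij})_{i,j=1}^M$. The letter $c$ stands for positive constants which may change from line to line, and $A\asymp B$ means that $A/B$ lies between two such constants.

\section{Degenerate self-similar measures}

Take a partition $0=\alpha_1<\dots<\alpha_{n+1}=1$, $n\ge2$, and put $p=n-1$. Let $S$ be an affine map of $[0,1]$ onto one of the segments $[\alpha_m,\alpha_{m+1}]$. Denote its slope by $b$ and its fixed point by $\widehat x$, and put $a=|b|$. Given $0<d<1$ and $\zeta_1,\dots,\zeta_p>0$, set
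$$
t_j=\alpha_{j+1}\quad(1\le j\le p);\qquad t_{j+p}=S(t_j),\quad \zeta_{j+p}=d\,\zeta_j\quad(j\in\mathbb Z),
$$
$$
\mu=\sum_{j\ge1}\zeta_j\delta_{t_j},\qquad \tmu=\sum_{j\in\mathbb Z}\zeta_j\delta_{t_j}.
$$
Up to normalization, the measures $\mu$ are the degenerate self-similar measures of \cite[Sec.~2]{NS}; in the notation used there, $a=a_m$ and $d=|d_m|$. The points $t_j$ are distinct and differ from $\widehat x$, and $t_j\in\,]0,1[$ if and only if $j\ge1$.

From now on, except in the examples of Section 4, \textbf{we place the origin at $\widehat x$}. Then $[0,1]$ becomes a segment $\Delta\ni0$, and $t_{j+p}=bt_j$. The set $\Delta_\infty=\bigcup_k b^{-k}\Delta$ is the whole line if $0$ is interior to $\Delta$, and a half-line otherwise. Every half-line in $\Delta_\infty$ contains infinitely many atoms of $\tmu$.

We fix $\phi\in C_0^\infty(0,\infty)$ with $\phi(1)=1$ and with support so close to $1$ that the functions $\phi_j(t)=\phi(t/t_j)$, $j\in\mathbb Z$, have disjoint supports.

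Let $H={\mathfrak s}+{\mathfrak h}$, where ${\mathfrak s}\in\{0,1,\dots\}$ and $0<{\mathfrak h}<1$. Operators of order $2\ell$ will correspond to $H=\ell-\frac12$. We put
\begin{equation}\label{q}
q=\frac1{d\,a^{2H}},\qquad\mbox{so that}\qquad \zeta_j|t_j|^{2H}\asymp q^{-j/p},\quad j\in\mathbb Z.
\end{equation}
Let $Z$ be the two-sided fractional Brownian motion with covariance $\frac12(|s|^{2\mathfrak h}+|t|^{2\mathfrak h}-|s-t|^{2\mathfrak h})$, integrated ${\mathfrak s}$ times from the origin. As in the Lamperti transformation, we normalize its covariance:
$$
T_{ij}=|t_it_j|^{-H}\,{\bf E}Z(t_i)Z(t_j),\qquad i,j\in\mathbb Z.
$$

\begin{lem}\label{toep}
We have $T_{i+p,j+p}=T_{ij}$ and $|T_{ij}|\le c\,\theta^{|i-j|}$ with some $\theta<1$. The operator $T$ is bounded and positive definite in $l_2(\mathbb Z)$.
\end{lem}

\begin{proof}
The first property is the self-similarity of $Z$. The covariance of fractional Brownian motion is at most $c|s|^{{\mathfrak h}+\gamma}|t|^{{\mathfrak h}-\gamma}$ in modulus, where $\gamma=\min\{{\mathfrak h},1-{\mathfrak h}\}$. Integration gives $|T_{ij}|\le c|t_i/t_j|^\gamma$. By symmetry, the exponential decay and the boundedness follow.

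By the spectral representation, a function $y\in C_0^\infty(\mathbb R\setminus\{0\})$ belongs to the RKHS of $Z$, and $\|y\|^2=c\int|\omega|^{2H+1}|\widehat y(\omega)|^2d\omega$. Hence the scalar product of $|t_i|^H\phi_i$ and $|t_j|^H\phi_j$ is at most
$$
c\,|t_it_j|^{H+1}\int|\omega|^{2H+1}|\widehat\phi(t_j\omega)|\,d\omega=c\,|t_i/t_j|^{H+1}
$$
in modulus. So for a finite sequence $v$ the function $y=\sum v_j|t_j|^H\phi_j$ satisfies $\|y\|\le c|v|$, and
$|v|^2=\sum v_j|t_j|^{-H}y(t_j)\le\|y\|\,(Tv,v)^{1/2}\le c|v|\,(Tv,v)^{1/2}$.
\end{proof}

Thus the symbol $F(\omega)=\big(\sum_{k\in\mathbb Z}T_{i,j+pk}\,e^{{\rm i}k\omega}\big)_{i,j=1}^p$ is real analytic and positive definite. For such symbols the Szeg\H o--Widom theorem \cite{W} states that
\begin{equation}\label{widom}
\det T_{pN}\sim c\,{\mathfrak g}^N,\qquad {\mathfrak g}=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\ln\det F(\omega)\,d\omega\Big).
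\end{equation}
For a set $J\subset\{0,\dots,{\mathfrak s}\}$ we define
\begin{equation}\label{Theta}
\Theta={\mathfrak g}\cdot\prod_{j=1}^p\zeta_j|t_j|^{2H}\cdot\prod_{i\in J}a^{-2(H-i)}.
\end{equation}

Finally, with a process $X$ we associate the matrix $K=\big(\sqrt{\zeta_i\zeta_j}\,G_X(t_i,t_j)\big)_{i,j\ge1}$. Its positive eigenvalues are those of (\ref{int}). We write ${\cal H}(X)$ for the RKHS of the sequence $(X(t_j))_{j\ge1}$ and $\|\cdot\|_X$ for its norm.

\section{Sharp spectral asymptotics of boundary value problems with degenerate self-similar measures}

Put $|y|_*=\|y\|_{C^{\ell-1}(\Delta)}$. We consider a symmetric form
\begin{equation}\label{form}
Q(y,z)=\int_\Delta y^{(\ell)}z^{(\ell)}\,dt+R(y,z),\qquad |R(y,z)|\le c\,|y|_*|z|_*.
\end{equation}
Its domain ${\cal D}\subset W_2^\ell(\Delta)$ is given by finitely many conditions $U(y)+\int_\Delta gy\,dt=0$, where $g\in L_1$ and $U$ is a linear combination of the values of $y,\dots,y^{(\ell-1)}$ at the endpoints. We assume that $Q(y,y)>0$ for $y\ne0$. Since $W_2^\ell$ is compactly embedded in $C^{\ell-1}$, this implies $Q(y,y)\asymp\|y\|^2_{W_2^\ell}$ on $\cal D$.

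This class contains the forms of all self-adjoint positive definite operators
\begin{equation}\label{oper}
{\cal L}y=(-1)^\ell y^{(2\ell)}+\big({\cal P}_{\ell-1}y^{(\ell-1)}\big)^{(\ell-1)}+\dots+{\cal P}_0y,\qquad{\cal P}_i\in L_1,
\end{equation}
treated in \cite[Sec.~3]{NS}. The integral conditions are included to cover centered processes. Let $X$ be the Gaussian process whose covariance is the Green function, that is, the reproducing kernel of $({\cal D},Q)$. Then (\ref{int}) is equivalent to
\begin{equation}\label{BVP}
\lambda\,Q(y,z)=(y,z)_\mu\qquad\mbox{for all }z\in{\cal D}.
\end{equation}
We denote by $y_j$ the $Q$-orthonormal eigenfunctions corresponding to $\lambda_j$.

Let $V$ be the space of Taylor polynomials of degree less than $\ell$, at the origin, of functions from $\cal D$. It has a basis
$$
\pi_i(t)=t^i+\mbox{higher powers},\qquad i\in J,
$$
with a uniquely determined set $J\subset\{0,\dots,\ell-1\}$. Let ${\cal D}_V\supset{\cal D}$ consist of all $y\in W_2^\ell(\Delta)$ whose Taylor polynomial lies in $V$.

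The other conditions defining $\cal D$ can be met without changing a function near $\supp\mu$. Indeed, let $\cal C$ be the space of smooth functions on $\Delta$ vanishing near $\supp\mu$. In the span of the functionals defining $\cal D$, consider those which annihilate $\cal C$. Such a functional has $g=0$ a.e.\ and involves no endpoint other than $0$. So it depends only on the Taylor polynomial at $0$ and vanishes on ${\cal D}_V$. Choose a basis $(U_r)$ of a complementary subspace and a biorthogonal system $\psi_r\in\cal C$. Then
\begin{equation}\label{Pi}
\Pi y=y-\sum_rU_r(y)\psi_r,\qquad |U_r(y)|\le c|y|_*,
\end{equation}
maps ${\cal D}_V$ to $\cal D$. If $0$ is interior to $\Delta$, only the zero functional annihilates $\cal C$. In that case $\Pi$ maps all of $W_2^\ell$ to $\cal D$, and $J=\{0,\dots,\ell-1\}$.

Next we introduce the \textbf{limit problem}. Let $\cal E$ consist of the functions $Y$ on $\Delta_\infty$, locally of class $W_2^\ell$, such that
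$$
Y^{(\ell)}\in L_2(\Delta_\infty),\qquad Y\in L_2(\tmu),\qquad Y^{(i)}(0)=0\quad\mbox{for }\ i<\ell,\ i\notin J.
$$
A nonzero $Y\in\cal E$ is an eigenfunction with eigenvalue $\tau>0$ if
\begin{equation}\label{limit}
\tau\int_{\Delta_\infty}Y^{(\ell)}\Phi^{(\ell)}\,dt=(Y,\Phi)_{\tmu}\qquad\mbox{for all }\Phi\in{\cal E}\mbox{ with bounded support}.
\end{equation}
On each open half-line this means $(-1)^\ell\tau Y^{(2\ell)}=Y\tmu$. Hence $Y$ is there a spline of degree less than $2\ell$ and of class $C^{2\ell-2}$, with knots $t_j$. Also $\|Y\|_{\tmu}\ne0$, since otherwise $Y$ would be, on each half-line, a polynomial with infinitely many zeros.

\begin{tm}\label{main}
Let $H=\ell-\frac12$, and let $q$ and $\Theta$ be given by (\ref{q}) and (\ref{Theta}).

{\bf 1}. The eigenvalues of (\ref{limit}), with multiplicities, can be arranged in a non-increasing sequence $(\tau_j)_{j\in\mathbb Z}$ such that $\tau_{j+p}=\tau_j/q$ and
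\begin{equation}\label{sharp}
\lambda_{j+pk}=\tau_j\,q^{-k}\big(1+O(a^k)\big),\qquad k\to\infty,\quad j=1,\dots,p.
\end{equation}
This sequence depends only on $\mu$, $\ell$ and $J$.

{\bf 2}. We have $\tau_1\cdots\tau_p=\Theta$. Moreover, with a constant $\kappa>0$ depending only on $\mu$, $\ell$ and $J$,
\begin{equation}\label{dist}
{\mathfrak D}(X):=\prod_{j=1}^\infty\frac{\lambda_j}{\tau_j}=\kappa\lim_{N\to\infty}\frac{\det K_{pN}}{\Theta^N\,q^{-pN(N-1)/2}}\,.
\end{equation}

{\bf 3}. The remainder is optimal. For any positive sequence $\epsilon_k\to0$ there is ${\cal P}\in L_1$, ${\cal P}\ge0$, with the following property. For each $j$, formula (\ref{sharp}) with $O(\epsilon_ka^k)$ in place of $O(a^k)$ fails for at least one of the forms $Q$ and $Q+\int_\Delta{\cal P}y^{(\ell-1)}z^{(\ell-1)}dt$.
\end{tm}

\begin{rem}
In particular, (\ref{old}) holds with the error $O(1)$. If $\widehat x$ is an interior point, the $\tau_j$ are the same for all lower order terms and all boundary conditions, so they coincide with the reciprocals of the coefficients in \cite{VS1}, \cite{VS2}. For $n=2$ the formula $\tau_1=\Theta$ determines them completely. For $n>2$ we have a formula only for their product.
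\end{rem}

We begin with a particular case: the process $Z$ plus a random polynomial, and compact perturbations of its metric. The index $H$ is left arbitrary for use in Section 4.

\begin{lem}\label{model}
Let $H={\mathfrak s}+{\mathfrak h}$, $J\subset\{0,\dots,{\mathfrak s}\}$, and let $\pi_i=t^i+$ higher powers, $i\in J$, be polynomials. Put $X_0=Z+\sum_{i\in J}\xi_i\pi_i$, with the $\xi_i$ independent of $Z$. Suppose that ${\cal H}(X)={\cal H}(X_0)$ with equivalent norms, and that $\|y\|_X^2=((I+B)y,y)_{X_0}$ with a compact self-adjoint $B$. Then
$$
\lambda_j\sim\tau_j,\qquad \tau_{j+p}=\tau_j/q,\qquad\tau_1\cdots\tau_p=\Theta,\qquad\lambda_1\cdots\lambda_{pN}\sim\kappa\det K_{pN},
$$
where the non-increasing positive sequence $(\tau_j)$ and $\kappa>0$ depend only on $\mu$, $H$, $J$. If $B$ has finite rank, then $\prod\lambda_j/\tau_j$ converges to a positive number.
\end{lem}

\begin{proof}
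We check the hypotheses of Lemma \ref{matrix}. By Lemma \ref{toep}, the RKHS $\cal Z$ of the sequence $(Z(t_j))_{j\in\mathbb Z}$ is the space with the norm $\big(\sum_j|t_j|^{-2H}y(t_j)^2\big)^{1/2}$, up to equivalence. Therefore
$$
(K_M^{-1})_{jj}=\zeta_j^{-1}\min\big\{\|y\|_X^2:\ y(t_i)=\delta_{ij},\ i\le M\big\}\le c\,\zeta_j^{-1}|t_j|^{-2H}\le c\,q^{j/p}.
$$

The Schur complement $K^{(N)}$ of $K_{pN}$ corresponds to conditioning on the values at $t_1,\dots,t_{pN}$. First let $X=X_0$. The process $a^{-NH}X_0(b^Nt)$ has the same law as
$$
Z(t)+\sum_{i\in J}a^{-N(H-i)}\xi_i\,\pi_{i,N}(t),\qquad \pi_{i,N}(t)=b^{-Ni}\pi_i(b^Nt).
$$
By (\ref{q}), $q^NK^{(N)}$ represents the covariance operator in $L_2(\mu)$ of this process conditioned on its values on $A_N=\{t_j:-pN<j\le0\}$.

Let $P_N$ be the orthoprojector in $\cal Z$ whose kernel consists of the functions vanishing on $A_N$. Let $E:{\cal Z}\to L_2(\mu)$ be the restriction; it is compact. Put $f_{i,N}=P_N(\pi_{i,N}{\bf 1}_{A_N})$. Let $\Gamma_N$ be the Gram matrix of these elements, and let $D_N={\rm diag}(a^{2N(H-i)})_{i\in J}$. Given the values on $A_N$, the coefficients of the $\pi_{i,N}$ have covariance $(D_N+\Gamma_N)^{-1}$. Conditioning on these coefficients as well, we obtain the usual regression formula
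$$
q^NK^{(N)}\cong E(I-P_N)E^*+\sum_{i,r\in J}\big[(D_N+\Gamma_N)^{-1}\big]_{ir}\,(\pi_{i,N}-f_{i,N})\otimes(\pi_{r,N}-f_{r,N}).
$$

As $N\to\infty$, we have $D_N\to0$, the projectors $P_N$ increase to $P_\infty$, and $\pi_{i,N}\to t^i$ locally uniformly. Since $|\pi_{i,N}(t)|\le c|t|^i$ on $A_N$ and $i<H$, dominated convergence gives $f_{i,N}\to P_\infty(t^i{\bf 1}_{A_\infty})$ in $\cal Z$. These limits equal $t^i$ on the infinite set $A_\infty$, so they are linearly independent and $\lim\Gamma_N$ is invertible. Thus $q^NK^{(N)}$ converges in norm to a compact operator which depends only on $\mu$, $H$, $J$. So Lemma \ref{matrix} applies to $X_0$.

The formula for the determinant of a finite rank perturbation and (\ref{widom}) give
$$
\det K_{pN}=\prod_{j=1}^{pN}\zeta_j|t_j|^{2H}\cdot\det T_{pN}\cdot\frac{\det(D_N+\Gamma_N)}{\det D_N}\sim c\,\Theta^Nq^{-pN(N-1)/2}.
$$
By Lemma \ref{matrix}, $\lambda_1\cdots\lambda_{pN}$ has asymptotics of the same form. Comparing $N$ with $N+1$ we get $\tau_1\cdots\tau_p=\Theta$. Then $\prod_{j\le pN}\lambda_j/\tau_j$ has a positive limit. Its factors tend to $1$, so the infinite product converges.

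For a general $X$, the eigenvalues of $K^{(N)}$ are the successive maxima of $\|y\|_\mu^2/\|y\|_X^2$ on the subspace $\{y(t_1)=\dots=y(t_{pN})=0\}$. These subspaces decrease to $\{0\}$, so the compressions of $B$ to them tend to zero in norm. Hence Lemma \ref{matrix} applies with the same limits $\sigma_j$, and gives the same $\tau_j$ and $\kappa$.

Finally, $G_X(\cdot,t_j)=(I+B)^{-1}G_{X_0}(\cdot,t_j)$. So the ratio of the determinants $\det K_M$ for $X$ and $X_0$ is the determinant of the compression of $(I+B)^{-1}$ to the span of $G_{X_0}(\cdot,t_j)$, $j\le M$. If $B$ has finite rank, this ratio tends to $\det(I+B)^{-1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: the main term.} For $H=\ell-\frac12$ the process $Z$ is the integrated Wiener process. So the RKHS of $X_0$ on $\Delta$ is ${\cal D}_V$ with the form $Q^0(y,y)=\int_\Delta|y^{(\ell)}|^2+\sum\eta_i^2$, where $\sum\eta_i\pi_i$ is the Taylor polynomial of $y$. The spaces ${\cal H}(X)$ and ${\cal H}(X_0)$ consist of the restrictions to the atoms of functions from $\cal D$ and ${\cal D}_V$, normed by the minimal extension. By (\ref{Pi}) they coincide, and the norms are equivalent.

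Let $v_k\to0$ weakly in this space. The $Q^0$-minimal extensions $z_k$ tend to zero weakly in $W_2^\ell$, so $|z_k|_*\to0$ and
$$
\|v_k\|_X^2\le Q(\Pi z_k,\Pi z_k)=\|v_k\|_{X_0}^2+o(1).
$$
The $Q$-minimal extensions give the opposite inequality. Thus $(Bv_k,v_k)_{X_0}\to0$ for every weakly null sequence, and $B$ is compact. Lemma \ref{model} now provides numbers $\tau_j$, which we extend to $j\in\mathbb Z$ by $\tau_{j+p}=\tau_j/q$, such that
\begin{equation}\label{soft}
q^k\lambda_{j+pk}\to\tau_j.
\end{equation}
It also shows that statement {\bf 2} follows from (\ref{sharp}).\medskip

{\bf Step 2: dilations.} Put
$$
({\cal U}_ky)(t)=a^{-kH}y(b^kt),\qquad \|y\|_k^2=Q(y,y)+q^k\|y\|_\mu^2.
$$
The map ${\cal U}_k$ preserves the integral of $|y^{(\ell)}|^2$, and $\sum_{j>-pk}\zeta_j|{\cal U}_ky(t_j)|^2=q^k\|y\|_\mu^2$. On a segment, the $\ell$-th derivative and the values at $\ell$ points control the norm of $W_2^\ell$. Hence for a fixed segment $\Delta'\subset\Delta_\infty$ and large $k$,
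\begin{equation}\label{loc}
\|{\cal U}_ky\|_{W_2^\ell(\Delta')}\le c(\Delta')\,\|y\|_k,\qquad y\in{\cal D}.
\end{equation}
The Taylor polynomial of ${\cal U}_ky$ is a combination of the $\pi_{i,k}$, $i\in J$, and the coefficients of $\pi_{i,k}-t^i$ are $O(a^k)$.

\begin{lem}\label{compact}
Let $z_k\in\cal D$ be given for infinitely many $k$, with $Q(z_k,z_k)=1$ and $z_k$ $Q$-orthogonal to $y_1,\dots,y_{pk}$. Then along a subsequence ${\cal U}_kz_k$ converges to some $Y\in\cal E$ weakly in $W_2^\ell$ on every segment, and
$\sum_{j>-pk}\zeta_j|{\cal U}_kz_k(t_j)-Y(t_j)|^2\to0$.
\end{lem}

\begin{proof}
By the orthogonality and (\ref{soft}), $|(z_k,z)_\mu|\le cq^{-k}Q(z,z)^{1/2}$ for $z\in\cal D$. The choice $z=z_k$ gives $\|z_k\|_k\le c$, so (\ref{loc}) yields a locally weakly convergent subsequence. Its limit has $Y^{(\ell)}\in L_2$ and satisfies the conditions at zero.

The choice $z=\Pi\phi_{j+pk}$, for which $Q(z,z)\le c|t_{j+pk}|^{-2H}$, gives
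$$
\zeta_j|{\cal U}_kz_k(t_j)|^2=q^k\zeta_{j+pk}|z_k(t_{j+pk})|^2\le c\,q^{j/p},\qquad j>-pk.
$$
For $j\ge1$ the left-hand side is at most $c\zeta_j$ by (\ref{loc}). It remains to use dominated convergence.
\end{proof}

We also need to pass from $\Delta_\infty$ back to $\Delta$. Fix a smooth function $\chi$ on $\Delta_\infty$ which equals $1$ near $\supp\mu$, and vanishes outside $\Delta$ and near the endpoints of $\Delta$ other than $0$. Note that $\tmu=\mu$ on $\supp\chi$. For $\eta=(\eta_i)_{i\in J}$ put
$$
w_k[\eta]=\chi\sum_{i\in J}\eta_i(\pi_{i,k}-t^i),\qquad\|w_k[\eta]\|_{C^\ell}\le c\,a^k|\eta|.
$$
Let $Y\in\cal E$ have the Taylor polynomial $\sum\eta_it^i$, and let $Y^{(\ell)}\in L_1(\Delta_\infty)$. We set $Y_k={\cal U}_k^{-1}Y$ and $e_k={\cal U}_k^{-1}w_k[\eta]$. Then $\chi Y_k+e_k\in{\cal D}_V$, and we define
$$
{\cal T}_kY=\Pi(\chi Y_k+e_k)=\chi Y_k+e_k+\psi^{[k]}\in{\cal D},\qquad\psi^{[k]}\in{\cal C}.
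$$
The condition $Y^{(\ell)}\in L_1$ implies $|Y^{(i)}(t)|\le c(1+|t|)^{\ell-1-i}$ for $i<\ell$. Since $H-(\ell-1)=\frac12$, we obtain
\begin{equation}\label{trans}
|Y_k|_*+|{\cal T}_kY|_*+\|\psi^{[k]}\|_{C^{\ell+1}}\le c\,a^{k/2},\qquad \|e_k\|_{W_2^\ell}+q^{k/2}\|e_k\|_\mu\le c\,a^k.
\end{equation}
In particular, $q^{k/2}\|{\cal T}_kY\|_\mu\to\|Y\|_{\tmu}$.\medskip

{\bf Step 3: approximate eigenfunctions.} Fix $\tau>0$ and put
$$
\rho_k(y,z)=Q(y,z)-\tau^{-1}q^k(y,z)_\mu.
$$

\begin{lem}\label{resid}
Let $Y$ satisfy (\ref{limit}). Then $Y^{(\ell)}\in L_1(\Delta_\infty)$, and for large $k$
\begin{equation}\label{res}
|\rho_k({\cal T}_kY,z)|\le c\,\big(a^{k/2}|z|_*+a^k\|z\|_k\big),\qquad z\in{\cal D}.
\end{equation}
\end{lem}

\begin{proof}
Since $Y\in L_2(\tmu)$ and $\sum_{j\le0}\zeta_j^{-1}<\infty$, we have $\sum_{j\le0}|Y(t_j)|<\infty$. Lemma \ref{spline}, applied on each half-line, gives $Y^{(\ell)}\in L_1$. So (\ref{trans}) is available.

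The term $R({\cal T}_kY,z)$ is $O(a^{k/2}|z|_*)$. After one integration by parts the same holds for $\int(\psi^{[k]})^{(\ell)}z^{(\ell)}$. The remaining terms with $e_k$ are $O(a^k\|z\|_k)$.

The support of $\chi'$ is covered by finitely many segments in $\Delta$ free of atoms. On each of them $Y_k$ is a polynomial of degree less than $2\ell$, so all its derivatives are $O(a^{k/2})$ there. The Leibniz formula and one integration by parts give
$$
\int_\Delta(\chi Y_k)^{(\ell)}z^{(\ell)}=\int_\Delta Y_k^{(\ell)}(\chi z)^{(\ell)}+O(a^{k/2}|z|_*).
$$
Thus, up to admissible errors, $\rho_k({\cal T}_kY,z)$ equals
$$
\int_{\Delta_\infty}Y^{(\ell)}\Phi^{(\ell)}-\tau^{-1}(Y,\Phi)_{\tmu},\qquad\Phi={\cal U}_k(\chi z).
$$
The Taylor polynomial of $\Phi$ is $\sum\eta'_i\pi_{i,k}$, and $|\eta'|\le c\|z\|_k$ by (\ref{loc}). The function $\Phi-w_k[\eta']$ is admissible in (\ref{limit}). So we may replace $\Phi$ by $w_k[\eta']$ in the last expression, which is therefore $O(a^k\|z\|_k)$.
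\end{proof}

{\bf Step 4: the remainder.} Let ${\cal I}=\{j\in\mathbb Z:\tau_j=\tau\}$. This set is finite and possibly empty. The map ${\cal U}_1$ is a bijection between the solutions of (\ref{limit}) for $\tau$ and for $q\tau$, so we may assume ${\cal I}\subset\mathbb N$.

By Lemma \ref{compact}, along a common subsequence ${\cal U}_ky_{j+pk}\to Y^j$ for $j\in\cal I$, and $(Y^i,Y^j)_{\tmu}=\tau\delta_{ij}$. If $\Phi\in\cal E$ has bounded support, then $\chi\,{\cal U}_k^{-1}\Phi={\cal U}_k^{-1}\Phi$ for large $k$. We put $y=y_{j+pk}$ and $z={\cal T}_k\Phi$ in (\ref{BVP}), multiply by $q^k$, and pass to the limit using (\ref{soft}) and (\ref{trans}). This shows that the $Y^j$ satisfy (\ref{limit}). So the multiplicity of $\tau$ is at least $\#\cal I$.

Now let $\cal Y$ be any finite-dimensional space of solutions of (\ref{limit}). By linearity, (\ref{trans}) and (\ref{res}) hold on $\cal Y$ with constants $c\|Y\|_{\tmu}$. Let ${\cal F}_k$ be the span of $y_{j+pk}$, $j\in\cal I$. In the metric $\|\cdot\|_k$ the form $\rho_k$ defines a self-adjoint operator. It is the identity on functions vanishing on $\supp\mu$, and it multiplies $y_i$ by
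$$
\frac{1-q^k\lambda_i/\tau}{1+q^k\lambda_i}\,.
$$
By (\ref{soft}) and the monotonicity of $\lambda_i$, for all large $k$ these numbers are uniformly separated from zero when $i-pk\notin\cal I$. Since $|z|_*\le c\|z\|_k$, estimate (\ref{res}) shows that the component $v$ of ${\cal T}_kY$ orthogonal to ${\cal F}_k$ satisfies
\begin{equation}\label{close}
\|v\|_k\le c\,a^{k/2}\|Y\|_{\tmu},\qquad Y\in{\cal Y}.
\end{equation}
On the other hand, $\|{\cal T}_kY\|_k\ge\frac12\|Y\|_{\tmu}$ for large $k$. So the maps $Y\mapsto{\cal T}_kY-v$ from $\cal Y$ to ${\cal F}_k$ are uniformly bounded from below. Hence $\dim{\cal Y}\le\#\cal I$, and the multiplicity of $\tau$ equals $\#\cal I$.

Take for $\cal Y$ the whole eigenspace. The above maps are then bijective. So for $j\in\cal I$ and all large $k$ we can write $y:=y_{j+pk}={\cal T}_kY-v$ with $\|Y\|_{\tmu}\le c$. By (\ref{trans}) and (\ref{close}), $|y|_*\le ca^{k/2}$. Since $\rho_k(v,y)=0$, a second application of (\ref{res}) gives
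$$
1-q^k\lambda_{j+pk}/\tau=\rho_k(y,y)=\rho_k({\cal T}_kY,y)=O(a^k).
$$
Statements {\bf 1} and {\bf 2} are proved.\medskip

{\bf Step 5: optimality.} Choose an infinite set ${\cal K}\subset\mathbb N$ with $\sum_{k\in\cal K}\sqrt{\epsilon_k}<\infty$, and put
$$
{\cal P}(t)=\sum_{k\in\cal K}\sqrt{\epsilon_k}\;a^{-k}\exp(-|t|/a^k)\in L_1.
$$
Let $\lambda'_i$ be the eigenvalues for the perturbed form. They satisfy (\ref{soft}) with the same $\tau_j$. Fix $j\ge1$ and put $i=j+pk$, $k\in\cal K$. In the span of the first $i$ eigenfunctions of the perturbed form there is $z_k$ with $Q(z_k,z_k)=1$ which is $Q$-orthogonal to $y_1,\dots,y_{i-1}$. Then
$$
\lambda_i'\Big(1+\int_\Delta{\cal P}\,|z_k^{(\ell-1)}|^2\Big)\le\|z_k\|_\mu^2\le\lambda_i.
$$
Hence $q^k\|z_k\|_\mu^2\to\tau_j$, and the limit $Y$ from Lemma \ref{compact} is a nonzero element of $L_2(\tmu)$. It cannot be a polynomial, so $Y^{(\ell-1)}\not\equiv0$. The derivatives of order $\ell-1$ converge locally uniformly. Therefore, along a subsequence,
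$$
\frac{\lambda_i}{\lambda'_i}-1\ge\sqrt{\epsilon_k}\,a^k\int_{b^{-k}\Delta}e^{-|t|}\,\big|({\cal U}_kz_k)^{(\ell-1)}\big|^2dt\ge c\sqrt{\epsilon_k}\,a^k.
$$
This is impossible if both remainders are $O(\epsilon_ka^k)$.
\end{proof}

\section{Exact small ball asymptotics. Examples}

We first show that the part of Theorem \ref{main} needed for small deviations holds for fractional orders too.

\begin{prop}\label{fbm}
Let $X$ be the fractional Brownian motion on $[0,1]$ with Hurst index $\mathfrak h$, integrated ${\mathfrak s}\ge0$ times, each time from one of the endpoints. Let $\beta_i$, $0\le i\le{\mathfrak s}$, be the endpoint at which $X^{(i)}$ vanishes by construction. Put $H={\mathfrak s}+{\mathfrak h}$ and $J=\{i:\beta_i\ne\widehat x\}$. Then $\lambda_j\sim\tau_j$, where $\tau_{j+p}=\tau_j/q$ and $\tau_1\cdots\tau_p=\Theta$. The product ${\mathfrak D}(X)$ converges to a positive number, and (\ref{dist}) holds.
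\end{prop}

\begin{proof}
The increments of fractional Brownian motion are stationary. Hence $X$ has the law of $Z+\sum_{i\in J}\eta_it^i$, where the $\eta_i$ are the linear functionals of $Z$ determined by the conditions $X^{(i)}(\beta_i)=0$. Take $\pi_i=t^i$ in Lemma \ref{model}. The RKHS of $X$ on $\Delta$ is the subspace $\{y^{(i)}(\beta_i)=0,\ i\in J\}$ of the RKHS of $X_0$, with an equivalent norm. These $\beta_i$ lie outside $\supp\mu$, so the conditions can be met by adding functions from $\cal C$, as in (\ref{Pi}). Thus ${\cal H}(X)={\cal H}(X_0)$ with equivalent norms. The kernel $G_X-G_{X_0}$ has finite rank, hence so do $(I+B)^{-1}-I$ and $B$. Lemma \ref{model} completes the proof.
\end{proof}

The passage from eigenvalues to probabilities rests on two known facts.

\begin{prop}\label{known}
Let $(\lambda_j)$ and $(\tau_j)$, $j\in\mathbb N$, be positive, non-increasing and summable, and let $\ep\to0$.

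{\bf 1} (\cite{Li}, \cite{GHLT}). If $\prod\lambda_j/\tau_j$ converges to ${\mathfrak D}\in\,]0,\infty[$, then
$$
{\bf P}\Big\{\sum\lambda_j\xi_j^2\le\ep^2\Big\}\sim{\mathfrak D}^{-1/2}\,{\bf P}\Big\{\sum\tau_j\xi_j^2\le\ep^2\Big\}.
$$

{\bf 2} (\cite{S}; see \cite[Theorem 2]{NP}). Put $L(u)=\frac12\sum\ln(1+2u\tau_j)$ and define $u$ by $L'(u)=\ep^2$. Then
$$
{\bf P}\Big\{\sum\tau_j\xi_j^2\le\ep^2\Big\}\sim\big(-2\pi u^2L''(u)\big)^{-1/2}\exp\big(u\ep^2-L(u)\big).
$$
\end{prop}

We use the notation
$$
h=\ln q,\qquad{\mathfrak C}=\frac ph,\qquad\vartheta_j=\ln\frac{\tau_j}{\Theta^{1/p}},\qquad
c_0=\frac{p\pi^2}{12h}-\frac{ph}{48}+\frac1{4h}\sum_{j=1}^p\vartheta_j^2,
$$
$$
\Psi(v)=\frac12\sum_{j=1}^p\sum_{k=1}^\infty\frac{(-1)^k\cos\big(2\pi k(v+\vartheta_j)/h\big)}{k\,\sinh(2\pi^2k/h)}\,.
$$

\begin{tm}\label{ball}
Let $X$ be a process from Section 3 or from Proposition \ref{fbm}. Put $x=\ln\big({\mathfrak C}\,\Theta^{1/p}\sqrt q\,/\ep^2\big)$. Then, as $\ep\to0$,
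\begin{equation}\label{exact}
{\bf P}\{\|X\|_\mu\le\ep\}\sim\frac{e^{-c_0}}{\sqrt{\pi\,{\mathfrak C}\,{\mathfrak D}(X)\,x}}\,
\exp\Big(-\frac{\mathfrak C}4\,(x+\ln x)^2+\frac{\mathfrak C}2\,x+\Psi(x+\ln x)\Big).
\end{equation}
The $h$-periodic function $\Psi$ is never constant.
\end{tm}

\begin{rem}
The logarithm of (\ref{exact}) is equivalent to $-{\mathfrak C}\ln^2(1/\ep)$, which is the result of \cite[Sec.~4]{NS}. For a single geometric progression of coefficients, an exact asymptotics with a periodic factor was discovered by Dunker, Lifshits and Linde \cite{DLL}; see also \cite{BR}. The calculation below extends it to $p$ progressions.
\end{rem}

\begin{proof}
By Proposition \ref{known} it suffices to treat the sequence $(\tau_j)$. The function $f(v)=\sum_{k\ge0}\ln(1+e^{v-(k+1/2)h})$ satisfies the classical theta identity
$$
f(v)+f(-v)=\frac{v^2}{2h}+\frac{\pi^2}{6h}-\frac h{24}-\sum_{k\ge1}\frac{(-1)^k\cos(2\pi kv/h)}{k\,\sinh(2\pi^2k/h)}\,.
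$$
Indeed, both sides are even and have mean $\pi^2/(6h)$ over $[-\frac h2,\frac h2]$. Their second derivatives agree by the Poisson summation formula, because $(2\cosh\frac v2)^{-2}$ has the Fourier transform $\pi\omega/\sinh\pi\omega$.

Put $e^v=2u\,\Theta^{1/p}\sqrt q$. Since $\vartheta_1+\dots+\vartheta_p=0$,
$$
\Lambda(v):=2L(u)=\sum_{j=1}^pf(v+\vartheta_j)=\frac{\mathfrak C}2v^2+2c_0-2\Psi(v)+O(e^{-v}),
$$
and the first two derivatives of the remainder $-\sum f(-v-\vartheta_j)$ are also $O(e^{-v})$. The equation $L'(u)=\ep^2$ becomes ${\mathfrak C}e^{v-x}=\Lambda'(v)={\mathfrak C}v+O(1)$. Hence
$$
v=x+\ln x+O\Big(\frac{\ln x}x\Big),\qquad -2u^2L''(u)=\Lambda'(v)-\Lambda''(v)\sim{\mathfrak C}x.
$$
The exponent $u\ep^2-L(u)=\frac12({\mathfrak C}e^{v-x}-\Lambda(v))$ is stationary at this $v$, and its second derivative nearby is $O(x)$. So replacing $v$ by $x+\ln x$ changes it by $o(1)$, and (\ref{exact}) follows.

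The Fourier coefficients of $\Psi$ are nonzero multiples of the power sums $\sum_{j\le p}e^{2\pi{\rm i}k\vartheta_j/h}$, $k\ne0$. By Newton's identities these sums cannot vanish for all $k=1,\dots,p$.
\end{proof}

We have no closed expression for $\kappa$ in general, but this constant cancels when two processes are compared. If $X_1$ and $X_2$ have the same $H$ and $J$, then (\ref{dist}) and (\ref{exact}) give
\begin{equation}\label{ratio}
\lim_{\ep\to0}\frac{{\bf P}\{\|X_1\|_\mu\le\ep\}}{{\bf P}\{\|X_2\|_\mu\le\ep\}}=
\lim_{N\to\infty}\bigg(\frac{\det\big(G_{X_2}(t_i,t_j)\big)_{i,j\le pN}}{\det\big(G_{X_1}(t_i,t_j)\big)_{i,j\le pN}}\bigg)^{1/2}.
\end{equation}

Theorem \ref{ball} covers the Wiener process, the Brownian bridge, the Ornstein--Uhlenbeck, Slepian, Bogolyubov and Mat\'ern processes, and the centered and integrated processes listed in \cite[Sec.~4]{NS}. We give three examples with $\ell=1$, in the original coordinate on $[0,1]$.\medskip

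1) For the Brownian bridge $W^\circ$, the determinant of $(G_{W^\circ}(t_i,t_j))_{i,j\le pN}$ is the product of the lengths into which the points cut $[0,1]$. Hence $\det K_{pN}=\Theta^Nq^{-pN(N-1)/2}$ with
$$
\Theta=\tau_1\cdots\tau_p=\prod_{j=1}^p\zeta_j\cdot\prod_{k=1}^n(\alpha_{k+1}-\alpha_k).
$$
This value holds for all second order problems except those where $\widehat x$ is an endpoint and $J=\{0\}$. For these it must be divided by $a$. In the example of \cite[Table~1]{VS1} the formula gives $1/\Theta=121.5$, and the coefficients computed there have the product $8.2330\cdot14.7577\approx121.50$.\medskip

2) Let $0<\widehat x<1$, and let $t_-$ and $t_+$ be the leftmost and rightmost atoms. Let $W$ be the Wiener process, and let $U$ be the stationary Ornstein--Uhlenbeck process with covariance $e^{-\nu|s-t|}/(2\nu)$. By the Markov property the determinants in (\ref{ratio}) are products of one-step conditional variances. Thus
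\begin{align*}
{\bf P}\{\|W\|_\mu\le\ep\}&\sim\sqrt{1-t_+}\ {\bf P}\{\|W^\circ\|_\mu\le\ep\},\\
{\bf P}\{\|U\|_\mu\le\ep\}&\sim\Big(2\nu\,t_-(1-t_+)\prod_g\frac{2\nu g}{1-e^{-2\nu g}}\Big)^{1/2}\,{\bf P}\{\|W^\circ\|_\mu\le\ep\},
\end{align*}
where $g$ runs over the lengths of the gaps between neighboring atoms.\medskip

3) Let $X=W$ and $\mu=(1-d)\sum_{k\ge0}d^k\delta_{a^{k+1}}$. Then every constant in (\ref{exact}) is explicit:
$$
p=1,\quad q=\frac1{ad},\quad\Theta=a(1-a)(1-d),\quad\vartheta_1=0,\quad{\mathfrak D}(W)=\prod_{i\ge0}\frac1{1-aq^{-i}}\,.
$$
To obtain the last formula, note that the principal minor of $K$ with indices $j_1<\dots<j_r$ equals $\prod_{i\le r}\zeta_{j_i}t_{j_i}\cdot\prod_{i<r}(1-a^{j_{i+1}-j_i})$. Summing over $j_1$ and the differences $j_{i+1}-j_i$, we get a $q$-Bessel series:
$$
\prod_{j\ge1}(1+z\lambda_j)=\sum_{r\ge0}\frac{(\Theta z)^r\,q^{-r(r-1)/2}}{\prod_{i=1}^r(1-q^{-i})(1-aq^{1-i})}\,.
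$$
By Euler's identity, $\prod(1+z\tau_j)$ is the same series without the factors $1-aq^{1-i}$. As $z\to+\infty$, the ratio of the two products tends to ${\mathfrak D}(W)$, while the ratio of the two series tends to the limit of the ratios of their coefficients.

\section{Appendix}

The first lemma compares a matrix with its Schur complements. Splitting off one generation of atoms by a Schur complement is the method of \cite{VS1} and \cite{NS}, and products of eigenvalue ratios were estimated by determinants in \cite{VS2}. Here $N$ generations are removed at once, and the error is controlled by a trace.

\begin{lem}\label{matrix}
Let $q>1$, $p\in\mathbb N$, and let $K$ be a compact non-negative operator in $l_2(\mathbb N)$ with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. Suppose that all $K_M$ are invertible and $(K_M^{-1})_{jj}\le c\,q^{j/p}$ for $j\le M$. Let $\lambda_j^{(N)}$ be the eigenvalues of the Schur complement $K^{(N)}$ of $K_{pN}$ in $K$. Suppose that $q^N\lambda_j^{(N)}\to\sigma_j$ for each $j$, and that $\sigma_j\to0$. Then the limits
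$$
\tau_j=\lim_{N\to\infty}q^N\lambda_{j+pN}=\lim_{k\to\infty}q^k\sigma_{j+pk},\qquad
\kappa=\lim_{N\to\infty}\frac{\lambda_1\cdots\lambda_{pN}}{\det K_{pN}}=\prod_{j=1}^\infty\frac{\sigma_j}{\tau_j}
$$
exist and are finite and positive.
\end{lem}

\begin{proof}
Let $M>pN$, and let $\nu_1\le\dots\le\nu_M$ be the eigenvalues of $K_M^{-1}$. Deleting the first $pN$ rows and columns of $K_M^{-1}$ leaves the inverse of $(K^{(N)})_{M-pN}$. Denote its eigenvalues by $\nu'_1\le\nu'_2\le\dots$. The Cauchy interlacing theorem gives $\nu'_j\le\nu_{j+pN}$. Comparing traces and determinants we obtain
$$
\sum_j(\nu_{j+pN}-\nu_j')\le\sum_{j\le pN}(K_M^{-1})_{jj}\le c\,q^N,\qquad
\frac{(\nu_1\cdots\nu_{pN})^{-1}}{\det K_{pN}}=\prod_j\frac{\nu_{j+pN}}{\nu'_j}\,.
$$
In particular, $0\le\sum_{j>r}\ln(\nu_{j+pN}/\nu_j')\le cq^N/\nu_r'$. Letting $M\to\infty$ we get
\begin{gather}
0\le\frac1{\lambda_{j+pN}}-\frac1{\lambda_j^{(N)}}\le c\,q^N,\label{a1}\\
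0\le\ln\frac{\lambda_1\cdots\lambda_{pN}}{\det K_{pN}}-\sum_{j\le r}\ln\frac{\lambda_j^{(N)}}{\lambda_{j+pN}}\le c\,q^N\lambda_r^{(N)}.\label{a2}
\end{gather}
Also $\lambda_M\ge1/{\rm tr}\,K_M^{-1}\ge cq^{-M/p}$, so $\sigma_j>0$.

Apply (\ref{a1}) with $j+pk$ and $N-k$ in place of $j$ and $N$. It shows that all limit points of $(q^N\lambda_{j+pN})^{-1}$ lie in the segment of length $cq^{-k}$ with left end $(q^k\sigma_{j+pk})^{-1}$. Since $k$ is arbitrary, the first statement follows. For the second, let $N\to\infty$ and then $r\to\infty$ in (\ref{a2}).
\end{proof}

The second lemma is the source of the exact order of the remainder. It uses Shadrin's theorem \cite{Sh}: for any partition of a segment, the $L_2$-orthoprojector onto the splines of degree less than $\ell$ and class $C^{\ell-2}$ has norm at most $c(\ell)$ in $L_\infty$. By duality the same bound holds in $L_1$. For $\ell=1$ these splines are step functions.

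\begin{lem}\label{spline}
Let $0<s_1<s_2<\dots$, with $s_{i+r}=As_i$ for some $r\in\mathbb N$ and $A>1$. Let $Y\in C^{2\ell-2}[s_1,\infty[$ be a polynomial of degree less than $2\ell$ on each $[s_i,s_{i+1}]$. If $Y^{(\ell)}\in L_2$ and $\sum|Y(s_i)|<\infty$, then $Y^{(\ell)}\in L_1$.
\end{lem}

\begin{proof}
Let ${\cal S}\subset L_2(s_1,\infty)$ be the subspace of splines of degree less than $\ell$ and class $C^{\ell-2}$ with knots $s_i$. Its elements with bounded support are spanned by the functions $\varphi_i(t)=(s_i-t)_+^{\ell-1}$, $i\ge2$.

These elements are dense in $\cal S$. Indeed, on $[s_{M-1},s_M]$ a spline $g\in\cal S$ coincides with a linear combination of $\varphi_M,\dots,\varphi_{M+\ell-1}$. Replace $g$ by this combination for $t>s_M$. Up to dilation there are only finitely many configurations of knots, so the new tail has norm at most $c\|g\|_{L_2(s_{M-1},s_M)}$, which tends to zero.

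Put $w=w_1+\sum_{i\ge2}Y(s_i)\phi(t/s_i)$. Here the summands are smooth and have disjoint bounded supports, $\phi(1)=1$, and $w_1=Y$ near $s_1$. Then $f=w^{(\ell)}\in L_1\cap L_2$. The function $Y-w$ vanishes near $s_1$ and at all knots. By the Taylor formula, $Y^{(\ell)}-f$ is orthogonal to every $\varphi_i$.

Let $g_M$ be the orthogonal projection of $f$ onto the splines on $[s_1,s_M]$, extended by zero. By Shadrin's theorem the $g_M$ are bounded in $L_1$ as well as in $L_2$. A weak limit point $g$ in $L_2$ belongs to ${\cal S}\cap L_1$, and $g-f$ is orthogonal to every $\varphi_i$. So $Y^{(\ell)}-g\in\cal S$ is orthogonal to a dense subset of $\cal S$. Hence $Y^{(\ell)}=g\in L_1$.
\end{proof}

\end{document}
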